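\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\newcommand{\scal}[2]{\left\langle #1 , #2\right\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\insm}{\int_{M}}
\newcommand{\vol}{\,dv}
\newcommand{\la}{\lambda_1(M)}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A SHORT PROOF OF THE COLBOIS--GROSJEAN PINCHING THEOREM FOR EUCLIDEAN HYPERSURFACES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Colbois and Grosjean showed that a closed Euclidean hypersurface with unit volume and bounded mean curvature is Hausdorff close to a round sphere when Reilly's inequality is nearly an equality. With a bound on the second fundamental form, it is also diffeomorphic and almost isometric to that sphere. We prove both results, with explicit constants, by inserting three test functions in the Hsiung--Minkowski formula. The proof uses no Sobolev inequality, no Moser iteration, no barrier hypersurfaces and no spherical harmonics.
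\end{abstract}

\noindent{\em Key words:} Reilly inequality, first eigenvalue, pinching, monotonicity formula.

\medskip
\noindent{\em Mathematics Subject Classification (2020):} 53A07, 53C21, 58J50.

\section{Introduction and preliminaries}

Throughout, $(M^n,g)$ is a closed, connected, oriented Riemannian manifold of volume $V(M)=1$, and $\phi$ is an isometric immersion of $M$ into $\R^{n+1}$. We write $B$ for its second fundamental form and $H=\frac1n\operatorname{tr}B$ for its mean curvature. By a theorem of Reilly \cite{rei}, the first nonzero eigenvalue of the Laplacian satisfies
$$\la\leq n\|H\|_2^2\leq n\|H\|_{2p}^2\qquad(p\geq1),$$
and only round spheres have $\la=n\|H\|_{2p}^2$. The pinching problem asks whether $M$ must be close to a sphere when
$$n\|H\|_{2p}^2-C<\la\leqno(P_C)$$
for a small constant $C>0$.

Colbois and Grosjean \cite{cg} gave a positive answer. After a series of $L^2$-estimates, their proof has two main steps. A Moser iteration, based on the Michael--Simon Sobolev inequality, confines $\phi(M)$ to a thin shell around a sphere. Then a family of tori is slid through the shell, to show that $\phi(M)$ passes near every point of the sphere. The iteration reappears in \cite{agr,rs,hx}, and the sliding argument in \cite{hx,ino}. In \cite{agr}, Aubry, Grosjean and Roth replaced the tori by estimates on harmonic polynomials of all degrees. Aubry and Grosjean \cite{ag1,ag2} kept the polynomials and replaced the iteration by a lemma of Topping on the volume of intrinsic balls, which again rests on the Michael--Simon inequality. These two approaches also yield equidistribution of the volume and allow integral bounds on $H$. We do not treat those extensions.

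Our purpose is to give a short and elementary proof of the three theorems of \cite{cg}. In their statements, $x_0$ is the center of mass of $M$ and
$$R=\sqrt{n/\la}.$$

\begin{theo}\label{hausdist}
Let $p\geq2$ and $\eps>0$. There is a constant $C_\eps>0$, depending only on $n$, $\eps$ and $\|H\|_\infty$, such that under $(P_{C_\eps})$ the Hausdorff distance between $\phi(M)$ and the sphere $S(x_0,R)$ is less than $\eps$.
\end{theo}

Since both sets are compact, this follows at once from the next statement.

\begin{theo}\label{maintheo}
Let $p\geq2$ and $\eps>0$. There is a constant $C_\eps>0$, depending only on $n$, $\eps$ and $\|H\|_\infty$, such that $(P_{C_\eps})$ implies:
\begin{enumerate}
\item $\bigl||\phi(x)-x_0|-R\bigr|<\eps$ for every $x\in M$;
\item the open ball $B(a,\eps)$ meets $\phi(M)$ for every $a\in S(x_0,R)$.
\end{enumerate}
\end{theo}

\noindent{\bf Remark} The constant is given in (\ref{const}). For $n\geq2$ and $\eps\leq1$ it is at least $c\,\eps^{2n+2}$, with $c=c(n,\|H\|_\infty)>0$.

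\medskip
A bound on $B$ controls the topology and the metric as well.

\begin{theo}\label{diffeo}
Let $n\geq2$, $p\geq2$ and $0<\theta<1$. There is a constant $C>0$, depending only on $n$, $\theta$ and $\|B\|_\infty$, such that under $(P_C)$ there is a diffeomorphism $F:M\to S(x_0,R)$ with
$$\bigl||dF(u)|^2-1\bigr|\leq\theta$$
for every unit tangent vector $u$.
\end{theo}

The main simplification concerns Assertion 2. It comes from an exact integral identity (Lemma \ref{outside}), valid for every point $a\notin\phi(M)$, whose two sides would have different sizes if $a$ were the center of a hole. This identity is the classical monotonicity identity \cite[\S17]{sim1} with its center off the hypersurface; for $n=2$ it is Simon's identity for the Willmore energy \cite{sim2}. We have not seen it applied to the present problem. Assertion 1 and Theorem \ref{diffeo} both come from a lower volume bound for intrinsic balls (Lemma \ref{cone}). Such bounds are known \cite[\S7]{yau}, \cite[\S2]{mp}, and the idea of using one in place of the iteration is found in \cite{ag1}. Both lemmas are proved in full in Section 5.

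\medskip
We now fix the notation. We take $x_0$ as the origin and write $X=\phi$, so that $\insm X\vol=0$. The superscript $T$ denotes the tangential part of a vector, $\nabla$ is the connection of $M$, $\nu$ is the unit normal, and $Bu=d\nu(u)$. For $a\in\R^{n+1}$ put
$$r=|X-a|,\qquad q=\scal{X-a}{\nu}.$$
Differentiating $(X-a)^T=X-a-q\nu$ along a tangent vector $u$ gives
\begin{equation}\label{hess}
\nabla_u(X-a)^T=u-q\,Bu .
\end{equation}
Hence $(X-a)^T$ has divergence $n(1-Hq)$, and integration by parts gives the Hsiung--Minkowski formula: for every Lipschitz function $f$ on $M$,
\begin{equation}\label{mink}
n\insm f\,(1-Hq)\vol=-\insm\scal{\nabla f}{X-a}\vol .
\end{equation}

From now on we reverse $\nu$ on the set where $H<0$, so that $H\geq0$ everywhere. The field $\nu$ may then be only measurable. This is harmless, because $qB$ and $Hq$ are unchanged and $\nu$ will not be differentiated again.

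Finally, $A$ denotes an upper bound for $\|H\|_\infty$, $\omega_n$ is the volume of the unit ball of $\R^n$, and
$$\mu(\rho)=\frac{\omega_n}{n+1}\,\rho^{n+1}e^{-nA\rho},\qquad D=\frac{2}{\mu(1)}.$$

\section{The $L^2$-estimate}

The test function $f=1$ shows that $H\approx1/R$ and $X\approx R\nu$ in $L^2$. Inequality (\ref{reilly}) below is the one used in \cite[Lemma 2.3]{cg}.

\begin{lem}\label{ltwo}
We have $R\|H\|_2\geq1$. If $\delta=\left(R^4\|H\|_4^4-1\right)^{1/2}$ and $E=X-R\nu$, then
$$\|RH-1\|_2\leq\delta\qquad\text{and}\qquad\|E\|_2\leq2R\delta .$$
\end{lem}

\begin{proof}
Formula (\ref{mink}) with $f=1$ and $a=0$ reads
\begin{equation}\label{one}
\insm H\scal{X}{\nu}\vol=1 .
\end{equation}
The coordinates of $X$ have mean zero, so $\la\|X\|_2^2\leq\|dX\|_2^2=n$, that is, $\|X\|_2\leq R$. Therefore
\begin{equation}\label{reilly}
\Bigl\|\frac XR-RH\nu\Bigr\|_2^2=\frac{\|X\|_2^2}{R^2}-2+R^2\|H\|_2^2\leq R^2\|H\|_2^2-1 .
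\end{equation}
Thus $1\leq R\|H\|_2\leq R\|H\|_4$, and the right-hand side of (\ref{reilly}) is at most $\delta^2$. Since $H\geq0$, we also have
$$\|RH-1\|_2^2\leq\|R^2H^2-1\|_2^2=R^4\|H\|_4^4-2R^2\|H\|_2^2+1\leq\delta^2 .$$
The bound on $E$ follows from $E/R=(X/R-RH\nu)+(RH-1)\nu$.
\end{proof}

\section{Proof of Theorem \ref{maintheo}}

We need two lemmas, neither of which involves the pinching condition.

\begin{lem}\label{cone}
Let $d$ be the intrinsic distance to a point $x\in M$, and let $\rho>0$. Then
$$\insm(\rho-d)_+\vol\geq\mu(\rho).$$
Consequently:
\begin{enumerate}
\item[(i)] the diameter of $M$ is at most $D$;
\item[(ii)] if $\psi$ is $1$-Lipschitz on $M$ and $\|\psi\|_1<\mu(\rho)$, then $\|\psi\|_\infty<\rho$.
\end{enumerate}
\end{lem}

\begin{lem}\label{outside}
Let $a\notin\phi(M)$ and $\kappa=2q/r^2$. Then
$$\insm r^{2-n}H^2\vol=\insm r^{2-n}(H-\kappa)^2\vol .$$
\end{lem}

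Geometrically, $\kappa(x)$ is the curvature of the sphere which is tangent to $M$ at $x$ and passes through $a$. If $a\in S(0,R)$ stays away from $\phi(M)$, we shall see that both $\kappa$ and $H$ are close to $1/R$, which Lemma \ref{outside} forbids.

\begin{proof}[Proof of Theorem \ref{maintheo}]
Assume $(P_C)$ with $4D^2C\leq1$. Since $X$ has mean zero, Lemma \ref{cone}(i) gives $|X|\leq D$, and then (\ref{one}) gives $\|H\|_4\geq1/D$. As $p\geq2$, the pinching condition implies
$$R^{-2}>\|H\|_4^2-C\geq\tfrac34D^{-2}.$$
So $R\leq2D$ and $R^2\|H\|_4^2<1+4D^2C$. Squaring the last inequality and using Lemma \ref{ltwo}, we obtain
\begin{equation}\label{small}
\delta^2\leq12D^2C,\qquad\|E\|_2\leq4D\delta<16D^2\sqrt C .
\end{equation}

\smallskip
{\em Assertion 1.} The function $|X|-R$ is $1$-Lipschitz and $\bigl||X|-R\bigr|\leq|E|$. By (\ref{small}) and Lemma \ref{cone}(ii), the assertion holds as soon as $16D^2\sqrt C\leq\mu(\eps)$.

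\smallskip
{\em Assertion 2.} Suppose that $|a|=R$ and that $B(a,\eps)$ misses $\phi(M)$. Then $\eps\leq r\leq3D$ on $M$. Put $\Lambda=3D/\eps\geq1$. We have
$$r^2(1-R\kappa)=r^2-2Rq=|X-a-R\nu|^2-R^2=\scal{E}{E-2a}$$
and $|E-2a|\leq|X|+3R\leq7D$. Hence $\|1-R\kappa\|_2\leq28D^2\eps^{-2}\delta\leq4\Lambda^2\delta$, and Lemma \ref{ltwo} gives $\|RH-R\kappa\|_2\leq5\Lambda^2\delta$. The maximum of the weight $r^{2-n}$ is at most $\Lambda^{|n-2|}\leq\Lambda^n$ times its minimum. So by Lemma \ref{outside},
$$1\leq\|RH\|_2^2\leq\Lambda^n\|RH-R\kappa\|_2^2\leq25\Lambda^{n+4}\delta^2\leq300D^2\Lambda^{n+4}C,$$
which is impossible for small $C$. Both assertions therefore hold with $A=\|H\|_\infty$ and
\begin{equation}\label{const}
C_\eps=\min\left\{\frac1{4D^2},\ \frac{\mu(\eps)^2}{256D^4},\ \frac1{400D^2}\Bigl(\frac{\eps}{3D}\Bigr)^{n+4}\right\}.
\end{equation}
\end{proof}

\section{Proof of Theorem \ref{diffeo}}

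Take $A=\|B\|_\infty$, and put $L=1+DA$, $\tau=\theta/5$ and $\rho=\tau/(AL)$. Assume $(P_{C_\rho})$, with $C_\rho$ given by (\ref{const}). Then $\|E\|_1<\mu(\rho)$ by (\ref{small}).

By (\ref{hess}) with $a=0$, the function $|X^T|$ is $L$-Lipschitz, and $X^T=E^T$. So $|X|-R$ and $|X^T|/L$ are both $1$-Lipschitz and bounded in absolute value by $|E|$. Lemma \ref{cone}(ii) bounds them by $\rho$. Since $1/A\leq R$ by Lemma \ref{ltwo}, we get
$$\bigl||X|-R\bigr|\leq\tau R,\qquad|X^T|\leq\tau R .$$

We conclude as in \cite{cg}, with the radial projection $F=RX/|X|$. For a unit tangent vector $u$,
$$|dF(u)|^2=\frac{R^2}{|X|^2}-\frac{R^2\scal{u}{X^T}^2}{|X|^4}.$$
As $\tau<1/5$, it follows that
$$1-3\tau\leq\frac1{(1+\tau)^2}-\frac{\tau^2}{(1-\tau)^4}\leq|dF(u)|^2\leq\frac1{(1-\tau)^2}\leq1+3\tau .$$
This is the required estimate, and it shows that $F$ is a local diffeomorphism. Since $M$ is compact, $F$ is a covering of $S(0,R)$. Since $M$ is connected and $n\geq2$, the covering has one sheet.\qed

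\section{Proof of the two lemmas}

Each lemma is formula (\ref{mink}) for one choice of $f$.

\begin{proof}[Proof of Lemma \ref{cone}]
Let $v(\rho)$ be the volume of $\{d<\rho\}$, and let
$$m(\rho)=\insm(\rho-d)_+\vol=\int_0^\rho v(t)\,dt .$$
The function $m$ is Lipschitz, and $m'=v$ almost everywhere. Apply (\ref{mink}) with $a=X(x)$ and $f=(\rho-d)_+$. We have $|q|\leq|X-a|\leq d$. Wherever $\nabla f$ exists, it has length at most $1$, and it vanishes if $d\geq\rho$. Hence
$$n(1-A\rho)\,m(\rho)\leq\int_{\{d<\rho\}}d\vol=\rho\,v(\rho)-m(\rho).$$
So $\rho\,m'\geq(n+1-nA\rho)\,m$ almost everywhere, which means that $e^{nA\rho}\rho^{-n-1}m(\rho)$ is nondecreasing. Its limit at $0$ is $\omega_n/(n+1)$, because $v(t)\sim\omega_nt^n$. Thus $m\geq\mu$.

(i) A minimizing geodesic of length $\ell$ contains the centers of more than $\ell/2$ disjoint open balls of radius $1$. Each has volume at least $\mu(1)$, since $v(1)\geq m(1)$. As $V(M)=1$, we get $\ell\leq2/\mu(1)$.

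(ii) If $|\psi(x)|\geq\rho$ at some point $x$, then $|\psi|\geq(\rho-d)_+$, so $\|\psi\|_1\geq\mu(\rho)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{outside}]
The function $f=r^{-n}$ is smooth on $M$, and
$$-\scal{\nabla f}{X-a}=nr^{-n-2}\,|(X-a)^T|^2=nr^{-n}\Bigl(1-\frac{q^2}{r^2}\Bigr).$$
Formula (\ref{mink}) then gives
$$0=\insm r^{-n}\Bigl(Hq-\frac{q^2}{r^2}\Bigr)dv=\frac14\insm r^{2-n}\bigl(H^2-(H-\kappa)^2\bigr)dv,$$
where we substituted $q=\kappa r^2/2$.
\end{proof}

\noindent{\bf Remark} The proofs are now complete. They extend to every $p\geq1$, a case first treated by Aubry and Grosjean, if one borrows their idea \cite[\S3]{ag2} of applying the Poincar\'e inequality to $|X|^2$. Choose the sign of $\nu$ so that $\scal X\nu\geq0$ instead of $H\geq0$, and put $\sigma=(R^2\|H\|_2^2-1)^{1/2}$. The equality in (\ref{reilly}) gives $\|X^T\|_2^2+(R^2-\|X\|_2^2)\leq R^2\sigma^2$. Since $\nabla|X|^2=2X^T$,
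$$R^2\bigl\||X|-R\bigr\|_2^2\leq\bigl\||X|^2-R^2\bigr\|_2^2\leq\frac{4R^2}{n}\|X^T\|_2^2+\bigl(R^2-\|X\|_2^2\bigr)^2\leq4R^4\sigma^2 .$$
Now $|E|\leq2|X^T|+\bigl||X|-R\bigr|$, so $\|E\|_2\leq4R\sigma$, and $\|RH-1\|_2\leq5\sigma$ by (\ref{reilly}). Thus the estimates of Lemma \ref{ltwo} hold with $\delta=5\sigma$. Under $(P_{C/9})$, the first step of the proof of Theorem \ref{maintheo}, with $\|H\|_2$ in place of $\|H\|_4$, gives $R\leq2D$ and $\sigma^2\leq4D^2C/9$. Hence (\ref{small}) holds, and the rest is unchanged.

\end{document}
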